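# A boundary proof of the Siersma–Tibăr bounds for Milnor fibre homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a function germ on $\mathbb C^{n+1}$ with one-dimensional critical locus, Siersma and Tibăr bounded the $(n-1)$-st homology of the Milnor fibre in terms of the vertical monodromies and the special points of an admissible deformation. We give a short proof that needs no information about the topology at the special points. One application of Alexander duality shows that this homology is generated by transversal cycles at the boundary sphere. Sliding these cycles along the critical curve gives all the bounds at once, in a slightly stronger form over $\mathbb Z$.

## 1. The theorem

### 1.1. Setting

We use the setting of [ST]. Homology has integer coefficients.

Let $\hat f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ be a holomorphic germ with one-dimensional critical locus and Milnor fibre $\hat F$. Let $B$ be a small closed Milnor ball, $S=\partial B$, and $\Delta\subset\mathbb C$ a much smaller closed disc about $0$. Let $f=f_s$, with $s$ small, belong to a deformation of $f_0=\hat f$. For $X\subset B$, $J\subset\mathbb C$ and $t\in\mathbb C$, write
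$$X_J=X\cap f^{-1}(J),\qquad X_t=X\cap f^{-1}(t),\qquad E=B_\Delta,\qquad N=S_\Delta .$$
Let $\Sigma=\bigcup_i\Sigma_i$ be the one-dimensional part of the critical locus of $f$ in $B$, decomposed into irreducible components. As in [ST], $f(\Sigma)=0$. The set $L=\Sigma\cap S$ is a union of circles. A hat denotes the corresponding object for $\hat f$.

The deformation is assumed *admissible*: the family of maps $f_s:S\cap f_s^{-1}(\Delta)\to\Delta$ is stratified topologically trivial. In particular there are homeomorphisms
$$h:(\hat N,\hat L)\to(N,L),\qquad k:(\Delta,0)\to(\Delta,0),\qquad\text{with }\ f\circ h=k\circ\hat f. \tag{1}$$

At a general point of $\Sigma_i$, the restriction of $f$ to a transversal slice has an isolated singularity. Denote its Milnor tube, fibre and number by $E_i^\pitchfork$, $F_i^\pitchfork$ and $\mu_i^\pitchfork$. The finite set $Q\subset\Sigma\setminus S$ of *special points* consists of the points near which the transversal Milnor fibration is not a product. It includes the singular points of $\Sigma$.

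Choose disjoint Milnor balls $B(q)$ at the points $q\in Q$. Removing their interiors from $\Sigma_i$ leaves a compact surface $\Sigma_i^*$ with non-empty boundary. This surface is connected because $\Sigma_i$ is irreducible. Choose a thin tubular neighbourhood $\pi:\mathcal U_i\to\Sigma_i^*$ whose fibres over the boundary circles lie in the corresponding spheres $S$ or $\partial B(q)$. Finally take a sufficiently small closed disc $D$ about $0$ and $t\in D\setminus\{0\}$, and put
$$F=B_t,\qquad \mathcal A_q=F\cap B(q),\qquad (\mathcal Y_i,\mathcal B_i)=(\mathcal U_i\cap f^{-1}(D),\ \mathcal U_i\cap F).$$
Thus $\mathcal A_q$ is the Milnor fibre of $f$ at $q$. By the definition of $Q$, the map $\pi:(\mathcal Y_i,\mathcal B_i)\to\Sigma_i^*$ is a bundle of pairs with fibre $(E_i^\pitchfork,F_i^\pitchfork)$. Its monodromy along a loop $w$ is the *vertical monodromy* $A_w$. It acts on
$$M_i=H_n(E_i^\pitchfork,F_i^\pitchfork)=\tilde H_{n-1}(F_i^\pitchfork)\cong\mathbb Z^{\mu_i^\pitchfork}.$$

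### 1.2. Statements

The following are the main results of [ST], namely its Theorems 4.4 and 4.6.

**Theorem A (Siersma–Tibăr).** *Let $n\ge2$.*

*(a) For any choice of a loop $w_i$ in each $\Sigma_i^*$,*
$$b_{n-1}(\hat F)\le\sum_i\operatorname{rank}\operatorname{coker}(A_{w_i}-I)\le\sum_i\mu_i^\pitchfork .$$

*(b) If some loop $w$ in $\Sigma_i^*$ has $\det(A_w-I)\ne0$ (respectively $=\pm1$), then $H_n(\mathcal Y_i,\mathcal B_i)$ has rank zero (respectively is zero). If there is such a loop for every $i$, the same holds for $H_{n-1}(\hat F)$.*

*(c) If $Q'\subset Q$ meets every $\Sigma_i$, then*
$$b_{n-1}(\hat F)\le\sum_{q\in Q'}b_{n-1}(\mathcal A_q).$$

*(d) If every $\Sigma_i$ contains a special point $q$ for which $H_{n-1}(\mathcal A_q)$ has rank zero (respectively is zero), then the same holds for $H_{n-1}(\hat F)$.*

We deduce it from one integral statement. Let
$$C_i=M_i\Big/\sum_{w\in\pi_1(\Sigma_i^*)}(A_w-I)M_i .$$

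**Theorem B.** *Let $n\ge1$. For every subset $Q'\subset Q$ there is a surjection*
$$\bigoplus_{q\in Q'}\tilde H_{n-1}(\mathcal A_q)\ \oplus\bigoplus_{i:\ \Sigma_i\cap Q'=\emptyset}C_i\ \longrightarrow\ \tilde H_{n-1}(\hat F).$$

### 1.3. Earlier proofs, and what is new

For an undeformed germ, the bound by vertical monodromies is due to Siersma [Si], who used variation mappings. Tibăr [Ti] gave another proof using polar curves and the Cerf diagram.

The proof of Theorem A in [ST] splits the vanishing homology over the critical values and the components of the critical locus. It builds cell models for the bundles over $\Sigma_i^*$ and around the special points, and assembles them in a six-term Mayer–Vietoris sequence. Its essential input is the variation ladder of [Si] and [ST2], applied at every special point.

The other known method uses perverse sheaves. See Massey [Ma], Dimca–Saito [DS] and Maxim–Păunescu–Tibăr [MPT] for germs, and Maxim–Messina [MM] for polynomial maps. This method covers critical loci of any dimension, and it can be adapted to deformations. Its essential input is the theorem that the vanishing cycle complex is perverse. The costalk condition at each special point then does the work of the variation ladder.

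What is new here is a proof that needs neither input. **We never decompose the interior of the Milnor fibre, and the only fact we use about a special point is that $\mathcal A_q$ contains a nearby transversal fibre.** The isolated critical points of $f$ are not analysed either. The tools are Ehresmann's theorem, Alexander duality and basic facts from Milnor's book. Theorem B, which combines the two bounds over $\mathbb Z$, comes at no extra cost.

The ingredients are classical. The duality in Lemma 1 adapts the argument Milnor used for isolated singularities [Mi, §6]. The splitting of the boundary in Lemma 2 is Siersma's [Si]. For $s=0$ the two lemmas reprove his bound, which we do not assume.

## 2. Standard facts

**Milnor's results** [Mi, §§5–6]. The fibre $\hat F$ has the homotopy type of a finite complex of dimension at most $n$. The boundary $\partial\hat E$ of the Milnor tube is homeomorphic to $S^{2n+1}$: Milnor's vector field pushes it out onto $S$. For an isolated singularity in $n$ variables, the tube is contractible and the fibre is homotopy equivalent to a wedge of $(n-1)$-spheres. In particular $H_{n-1}(E_i^\pitchfork,F_i^\pitchfork)=0$.

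**Regular fibres.** Both $\hat f$ and $\hat f|_S$ are submersions over $\partial\Delta$, and this is an open condition. By Ehresmann's theorem, for small $s$ the boundary $\partial E=N\cup B_{\partial\Delta}$ is still a sphere, and $B_{\partial\Delta}\to\partial\Delta$ is a bundle with fibre $\hat F$.

If $\gamma\subset\Delta\setminus\{0\}$ is a segment containing no critical value of $f$, and $c$ is an end point of $\gamma$, then
$$H_*(B_\gamma,B_c)=0=H_*(S_\gamma,S_c). \tag{2}$$
This is Ehresmann's theorem when the non-zero fibres are transverse to $S$. The appendix checks that (1) alone suffices.

There are only finitely many critical values. We choose the argument of $t$ so that the radial segment $\gamma=[t,b]$, with $b\in\partial\Delta$, avoids them. Then (2) identifies $H_*(F)$ with $H_*(B_b)\cong H_*(\hat F)$.

**The tube around the undeformed link.** The map $\hat f|_S$ is a submersion on $\hat N\setminus\hat L$. Let $T$ be the closed tubular neighbourhood of $\hat L$ in $S$ of any sufficiently small radius. Then $0$ is a regular value of $\hat f|_{\partial T}$. For a sufficiently small disc $D$ and $t\in D\setminus\{0\}$, the pair $(T\cap\hat f^{-1}(D),\,T\cap\hat f^{-1}(t))$ is the bundle of transversal Milnor pairs over $\hat L$. This is the usual construction of the vertical monodromy of $\hat f$; see [Si].

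**Wang's argument.** Let $(Y,Y')$ be a bundle of pairs over a circle, or over a compact connected surface with non-empty boundary. Suppose its fibre $(Y_x,Y'_x)$ is a transversal Milnor pair. Then
$$H_n(Y_x,Y'_x)\to H_n(Y,Y')\quad\text{is onto.} \tag{3}$$
To see this, retract the base onto a wedge of circles at $x$ and cut the circles at $x$. By excision, $H_n(Y,Y'\cup Y_x)$ is a sum of copies of
$$H_n\big((Y_x,Y'_x)\times([0,1],\{0,1\})\big)=H_{n-1}(Y_x,Y'_x)=0.$$
The exact sequence of the triple $(Y,\,Y'\cup Y_x,\,Y')$ gives (3).

The closed sets to which we apply excision and duality below are compact and subanalytic, hence simultaneously triangulable.

## 3. The proof

**Lemma 1.** *The composite $H_n(N,S_t)\xrightarrow{\partial}\tilde H_{n-1}(S_t)\to\tilde H_{n-1}(F)$ is onto.*

*Proof.* In the sphere $\partial E\cong S^{2n+1}$, the complement of $B_b\cup N$ is
$$(B\setminus S)\cap f^{-1}(\partial\Delta\setminus\{b\})\ \cong\ \operatorname{int}\hat F\times(0,1).$$
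Alexander duality gives
$$\tilde H_{n-1}(B_b\cup N)\cong\tilde H^{\,n+1}(\hat F)=0 .$$
For either end point $c$ of $\gamma=[t,b]$, excision and (2) give
$$H_*(B_\gamma\cup N,\,B_c\cup N)=H_*(B_\gamma,\,B_c\cup S_\gamma)=0.$$
Hence $\tilde H_{n-1}(F\cup N)=0$ as well. Since $F\cap N=S_t$, the lemma follows from the exact sequence
$$H_n(N,S_t)\cong H_n(F\cup N,F)\to\tilde H_{n-1}(F)\to\tilde H_{n-1}(F\cup N)=0.\qquad\square$$

**Lemma 2.** *Choose a point $x_j$ on each circle of $L$, and a neighbourhood $V_j$ of $x_j$ in $N$. For all sufficiently small $t\neq0$, the images of the groups $H_n(V_j,V_j\cap S_t)$ generate $H_n(N,S_t)$.*

*Proof.* The statement is preserved by the homeomorphisms (1), so we may assume $f=\hat f$. Take the tube $T$ around $L$ so thin that its fibre over each $x_j$ lies in $V_j$. Put $R=S\setminus\operatorname{int}T$.

The value $0$ is regular for $f|_R$ and for $f|_{\partial R}$. So for a small disc $D$ and any $t\in D\setminus\{0\}$, Ehresmann's theorem gives
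$$(R_D,(\partial R)_D)\cong(R_t,(\partial R)_t)\times D .$$
Therefore $S_D=R_D\cup T_D$ deformation retracts onto $R_t\cup T_D=S_t\cup T_D$. Also $N$ deformation retracts onto $S_D$, because $f|_N$ is a bundle over $\Delta\setminus\{0\}$. By excision,
$$H_n(T_D,T_t)\cong H_n(S_t\cup T_D,\,S_t)\cong H_n(N,S_t).$$
By (3), the left-hand group is generated by the fibres over the points $x_j$. These fibres lie in the pairs $(V_j,V_j\cap S_t)$. $\square$

**Proof of Theorem B.** Consider the map $M_i\to\tilde H_{n-1}(F)$ induced by the inclusion of a fibre of $\mathcal B_i\to\Sigma_i^*$, and let $G_i$ be its image. Transporting a cycle along a path in $\Sigma_i^*$ is a homotopy inside $\mathcal B_i\subset F$, so it does not change the class of the cycle in $F$. Since $\Sigma_i^*$ is connected, $G_i$ is the same for every fibre. We claim three things.

1. *$G_i$ is a quotient of $C_i$.* Transport around a loop $w$ shows that $m$ and $A_wm$ have the same image for every $m\in M_i$.

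2. *If $q\in Q\cap\Sigma_i$, then $G_i$ lies in the image of $\tilde H_{n-1}(\mathcal A_q)$.* The fibre over a point of $\Sigma_i\cap\partial B(q)$ is contained in $\mathcal A_q$.

3. *The groups $G_i$ generate $\tilde H_{n-1}(F)$.* For $x_j\in L\cap\Sigma_i^*$, choose a contractible neighbourhood $O_j$ of $x_j$ in $\Sigma_i^*$, and put $V_j=N\cap\pi^{-1}(O_j)$. These choices do not depend on $t$, so we may take $t$ small enough for Lemma 2. By Lemmas 1 and 2, $\tilde H_{n-1}(F)$ is generated by cycles each lying in one of the sets
$$V_j\cap S_t\ \subset\ F\cap\pi^{-1}(O_j)\ \cong\ O_j\times F_i^\pitchfork .$$
The class of such a cycle belongs to $G_i$.

By 1 and 2, inclusions define a map from the direct sum in Theorem B to $\tilde H_{n-1}(F)\cong\tilde H_{n-1}(\hat F)$, and its image contains every $G_i$. By 3, this map is onto. $\square$

**Proof of Theorem A.** Take $Q'=\emptyset$ in Theorem B. Each $C_i$ is a quotient of $\operatorname{coker}(A_w-I)$ for every loop $w$ in $\Sigma_i^*$. This gives (a).

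That cokernel is finite if $\det(A_w-I)\ne0$, and zero if $\det(A_w-I)=\pm1$. This gives the assertion about $\hat F$ in (b). The map $M_i\to H_n(\mathcal Y_i,\mathcal B_i)$ is onto by (3), and it factors through $C_i$ by transport around loops. This gives the rest of (b).

If $Q'$ meets every $\Sigma_i$, Theorem B says that $H_{n-1}(\hat F)$ is a quotient of $\bigoplus_{q\in Q'}H_{n-1}(\mathcal A_q)$. This gives (c) and (d). $\square$

## 4. Two remarks

**The bouquet corollary** [ST, Corollary 4.8]. For $n\ge3$, the fibre $\hat F$ is $(n-2)$-connected [KM], and so simply connected. Under the integral hypotheses of (b) or (d) we have $H_{n-1}(\hat F)=0$, so $\hat F$ is $(n-1)$-connected by Hurewicz's theorem. Having the homotopy type of a complex of dimension at most $n$, it is homotopy equivalent to a wedge of $n$-spheres.

**Theorem B can improve both bounds.** Consider $f=xyz(x+y+z-s)$, as in [ST, §5.4]. The curve $\Sigma$ consists of six lines, arranged as the edges of a tetrahedron, each with $C_i=\mathbb Z$. The four vertices are the special points, each with $H_1(\mathcal A_q)=\mathbb Z^2$. Part (a) gives $b_1\le6$. Part (c) needs three vertices and also gives $b_1\le6$. Theorem B with one vertex gives $b_1\le2+3=5$. The true value is $3$.

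## Appendix: proof of (2) from topological triviality

This is needed only if admissibility is not taken to include transversality of the non-zero fibres to $S$.

By (1), $f|_N$ is a topological bundle over $\Delta\setminus\{0\}$. Hence $H_*(S_J,S_c)=0$ for every segment $J\subset\gamma$ and every $c\in J$.

Fix $c_0\in\gamma$. By Sard's theorem there is a slightly larger closed ball $B'$ in which $f^{-1}(c_0)$ is smooth and transverse to $\partial B'$. By Ehresmann's theorem, $H_*(B'_J,B'_c)=0$ for all segments $J$ sufficiently close to $c_0$ and all $c\in J$. Put $P=B'\setminus\operatorname{int}B$, so that $B\cup P=B'$ and $B\cap P=S$. The exact sequence
$$H_*(S_J,S_c)\to H_*(B_J,B_c)\oplus H_*(P_J,P_c)\to H_*(B'_J,B'_c)$$
gives $H_*(B_J,B_c)=0$. Subdividing $\gamma$ into finitely many such segments and applying excision gives (2). $\square$
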